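\documentclass[a4paper,12pt,leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{pr}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\B}{\mathbb B}
\newcommand{\A}{\mathcal A}
\newcommand{\cR}{\mathcal R}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\ep}{\epsilon}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{Smoothness of homogeneous kernels and principal values on self similar sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $C\subset\R^d$ be a totally disconnected self similar set of dimension $s$ with the open set condition. We show that the principal values of any $C^\infty$ kernel, homogeneous of degree $-s$, exist only on a set of dimension less than $s$, unless the kernel vanishes on $C\times C$. This removes analyticity, strong separation and the absence of rotations from a theorem of Chousionis and Urba\'nski. H\"older continuity of the kernel suffices if $s\le1$, and continuity if $s<1$. On the other hand, for every $s>1$ we construct a counterexample whose kernel is of class $C^{(s-1)/20}$.
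\end{abstract}
\maketitle

\section{Introduction}
Let $\mu$ be an $s$-dimensional measure in $\R^d$ and let $\Omega$ be homogeneous of degree zero. The principal value
$$\lim_{\varepsilon\to0}\int_{|x-y|>\varepsilon}\frac{\Omega(x-y)}{|x-y|^s}\,d\mu(y)$$
can exist only through cancellation, and one expects that a fractal measure is too irregular to provide it.

For the Riesz kernels this is well understood, by the work of Mattila and Preiss \cite{MP}, Tolsa \cite{T}, and Ruiz de Villa and Tolsa \cite{RT}. Mattila and Preiss asked what happens for other homogeneous kernels. Huovinen \cite{H1} treated $z^{2n-1}/|z|^{2n}$ in the plane, and Villa \cite{V} treated small perturbations of the Cauchy kernel. Jaye and Merch\'an \cite{JM} treated, for $d-1<s<d$, a class of real analytic kernels satisfying a non-vanishing condition on the Fourier side. In the opposite direction, Huovinen \cite{H2} found a kernel whose principal values exist on a purely unrectifiable set.

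On self similar sets much larger classes of kernels can be handled. Chousionis and Mattila \cite{CM} gave a criterion for unboundedness in terms of one integral at a periodic point. The result closest to ours is due to Chousionis and Urba\'nski \cite[Theorem 3.6]{CU}: for real analytic $\Omega$, principal values fail to exist almost everywhere on strongly separated, rotation free self similar sets. Analyticity is what guarantees that a suitable truncated integral is not zero. Without it they obtain divergence for a dense set of $C^r$ kernels \cite[Section 5]{CU}, which leaves open what happens for a given kernel.

There is one obvious obstruction, namely that $\Omega(x-y)$ may vanish for all $x\ne y$ in the set. In Theorem \ref{main} we prove that for $C^\infty$ kernels there is no other. This holds on every totally disconnected self similar set with the open set condition, rotations being allowed, and the set where the principal value exists is not only null but of smaller dimension. The same is true for H\"older continuous kernels if $s\le 1$, for instance on the four corners Cantor set, and for continuous kernels if $s<1$.

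It is natural to guess that continuity is always enough. Theorem \ref{counter} disproves this. For every $s>1$ there are a strongly separated, rotation free set $C$ of dimension $s$ and a kernel of class $C^{(s-1)/20}$, not zero on $C\times C$, all of whose truncated integrals vanish at every point of $C$. Thus the statement for H\"older kernels is true exactly when $s\le1$, and in the statement for all $s$ one cannot replace $C^\infty$ by any $C^m$. We do not settle the case of merely continuous kernels at $s=1$, the exact smoothness needed for a given $s>1$, or the case of sets which are not totally disconnected.

The main difficulty in Theorem \ref{main} is that distant parts of the set, lying on the same sphere, may cancel each other. We separate them by moving the centre of the sphere, under which they oscillate with different frequencies. Since the centre must stay on the set, this requires propagation of smallness from a fractal. It follows that a certain distribution of distances inherits regularity from $\Omega$, and we show that it cannot have this regularity. In Theorem \ref{counter} the cancellation is made to occur, by correcting the kernel at a sequence of scales in the manner of Nash and Moser.

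Section \ref{sec:not} fixes notation, and Section \ref{sec:main} contains the non-existence theorem. The set of the counterexample is built in Section \ref{sec:set}, and its kernel in Section \ref{sec:ker}.

\section{Notation and Setting}\label{sec:not}
Let $S_i(x)=r_iO_ix+b_i$, $1\le i\le N$, $N\ge2$, be similarities of $\R^d$, with $0<r_i<1$ and $O_i$ orthogonal. Let $C$ be their limit set. For a finite word $w$ we write $S_w$, $r_w$, $O_w$ for the corresponding compositions and products, and $C_w=S_w(C)$.

We always assume the open set condition: the sets $S_i(U)$ are disjoint subsets of $U$ for some non-empty open $U$. By Schief \cite{S} we may take $U\cap C\neq\emptyset$. Let $\sum r_i^s=1$, and let $\mu$ be the normalized restriction of the $s$-dimensional Hausdorff measure to $C$. Then $\mu(B(x,\rho))\approx\rho^s$ for $x\in C$, $\rho\le1$, and $\mu=\sum r_i^s(S_i)_*\mu$, see \cite{Hut}. Consequently
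\begin{equation}\label{scale}
\mu|_{S_w(U)}=r_w^s\,(S_w)_*(\mu|_U).
\end{equation}
As in \cite{CU}, $C$ is \emph{rotation free} if all $O_i=I$, and \emph{strongly separated} if the distances between the $C_i$ are at least the largest of their diameters.

The closure $G$ of $\{O_w\}$ is a compact semigroup of orthogonal maps, hence a group. By compactness, for every $\eta>0$ there is $\ell$ such that
\begin{equation}\label{return}
\text{every word $w$ has an extension $u$ with $|u|\le|w|+\ell$ and $\|O_u-I\|<\eta$.}
\end{equation}

\begin{df}
Let $\Omega:\R^d\setminus\{0\}\to\R$ be continuous and homogeneous of degree zero. For $f\in L^1(\mu)$ put
$$k(x,y)=\frac{\Omega(x-y)}{|x-y|^s},\qquad T_\varepsilon f(x)=\int_{|x-y|>\varepsilon}k(x,y)f(y)\,d\mu(y).$$
The \emph{principal value exists at $x$} if $T_\varepsilon1(x)$ has a finite limit as $\varepsilon\to0$. We say that $\Omega$ \emph{vanishes along $C$} if $\Omega(x-y)=0$ for all distinct $x,y\in C$. Regularity of $\Omega$ refers to its restriction to the unit sphere.
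\end{df}

We say that $C$ \emph{spans} $\R^d$ if it lies in no affine hyperplane. This can always be arranged by restricting the maps, the set $U$ and the kernel to the affine hull of $C$. We shall use the following form of Mattila's rigidity theorem.

\begin{thm}[\cite{M}]\label{mattila}
If $C$ spans $\R^d$, $d\ge2$, then every $C^1$ hypersurface has $\mu$-measure zero.
\end{thm}

The \emph{spectrum} of a function is the support of its Fourier transform, normalized so that $e^{i\xi\cdot x}$ has spectrum $\{\xi\}$. For a function $\psi$ on $\R$ we put $\psi_\lambda(t)=\lambda\psi(\lambda t)$.

\section{Smooth kernels and self similar sets in $\R^d$}\label{sec:main}

\begin{thm}\label{main}
Let $C$ be a totally disconnected self similar set of dimension $s$ with the open set condition. Assume one of the following:
\begin{enumerate}
\item[(a)] $\Omega$ is $C^\infty$;
\item[(b)] $s\le1$ and $\Omega$ is H\"older continuous;
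\item[(c)] $s<1$ and $\Omega$ is continuous.
\end{enumerate}
If $\Omega$ does not vanish along $C$, then the points of $C$ at which the principal value exists form a set of Hausdorff dimension less than $s$. Moreover, for every $f\in L^1(\mu)$, $T_\varepsilon f(x)$ has no finite limit at $\mu$-a.e.\ point where $f(x)\ne0$.
\end{thm}

\begin{rem}
If $\Omega$ vanishes along $C$ then $T_\varepsilon f=0$ on $C$, so the condition on $\Omega$ is necessary. Total disconnectedness is automatic if the $C_i$ are disjoint or if $s<1$. It is also automatic if $s=1$ and $C$ is not contained in a line, by Theorem \ref{mattila} and the rectifiability of continua of finite length.
\end{rem}

For the rest of this section $C$ spans $\R^d$. Suppose that a smooth function $F$ vanishes on a relatively open subset of $C$. Each $C_w$ has width $\gtrsim r_w$ in every direction, so $\nabla F$ vanishes on the same subset. By induction all derivatives do. Hence
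\begin{equation}\label{unique}
\text{an analytic function vanishing on $C$ near $p\in C$ vanishes near $p$.}
\end{equation}
In particular a non-zero real analytic $\Omega$ does not vanish along $C$, and we recover \cite[Theorem 3.6]{CU}. That theorem has to be read with $C$ spanning $\R^d$, as one sees from $\Omega(x)=x_2/|x|$ and a Cantor set on the first axis.

Theorem \ref{main} will follow from the existence of a single non-zero integral over an annulus.

\begin{pr}\label{annulus}
Let $C$ and $\Omega$ be as in Theorem \ref{main}. Let $x_0\neq y_0$ be points of $C$ with $\Omega(x_0-y_0)\ne0$, and put $R=2|x_0-y_0|$. Then there are $x\in C\cap B(x_0,R)$ and $\phi\in C_c^\infty(0,R)$ such that
$$\int k(x,y)\phi(|x-y|)\,d\mu(y)\ne0.$$
\end{pr}

We need three lemmas. The first is a quantitative form of \eqref{unique}; compare \cite{BB} for sets of large dimension. The idea of following a point at which the doubling index drops comes from the work of Logunov and Malinnikova \cite{L,LM}. We write $\B$ for balls of $\mathbb C^d$.

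\begin{lm}\label{three}
There is $\vartheta\in(0,1)$ such that for all entire $F$ on $\mathbb C^d$, $x\in C$ and $\rho\le1$,
$$\sup_{\B(x,\rho)}|F|\le\Big(\sup_{C\cap B(x,\rho)}|F|\Big)^{\vartheta}\Big(\sup_{\B(x,4\rho)}|F|\Big)^{1-\vartheta}.$$
\end{lm}

\begin{proof}
Let $F$ be non-constant. The function $m(x,\rho)=\sup_{\B(x,\rho)}\log|F|$ is convex in $\log\rho$, so $\cN(x,\rho)=m(x,4\rho)-m(x,\rho)>0$ is non-decreasing in $\rho$. We claim that for some $\delta\in(0,1/2)$, depending only on $C$, there is always a point
\begin{equation}\label{drop}
x'\in C\cap B(x,\rho/2)\quad\text{with}\quad\cN(x',\delta\rho)\le\cN(x,\rho)/2.
\end{equation}

Otherwise take counterexamples $F_j,x_j,\rho_j$ with $\delta_j\to0$, and set
$$u_j(\zeta)=\frac{\log|F_j(x_j+\rho_j\zeta)|-m_j(x_j,4\rho_j)}{\cN_j(x_j,\rho_j)}.$$
These functions are plurisubharmonic and non-positive in $\B(0,4)$, and have supremum $-1$ on $\B(0,1)$. By \cite[Theorem 4.1.9]{Ho} a subsequence converges in $L^1_{\rm loc}$ to a plurisubharmonic $u\not\equiv-\infty$. By Hartogs' lemma, which is part of the same theorem, and the continuity of these suprema in the radius, $\sup_{\B(\zeta_j,t)}u_j\to\sup_{\B(\zeta,t)}u$ whenever $\zeta_j\to\zeta$ and $|\zeta|+t<4$.

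The sets $\rho_j^{-1}(C\cap B(x_j,\rho_j/2)-x_j)$ contain similar copies of $C$ of diameter bounded below. We may assume that these converge to a similar copy $C'$. The failure of \eqref{drop} gives
$$\sup_{\B(\zeta,4t)}u-\sup_{\B(\zeta,t)}u\ge1/2$$
for $\zeta\in C'$ and all small $t$. So the Lelong number of $u$ is at least $1/(2\log4)$ on $C'$. Siu's theorem \cite{Siu} states that the set where the Lelong number of a plurisubharmonic function is at least a given positive constant is complex analytic. This set has empty interior, because $u=-\infty$ on it. This contradicts \eqref{unique} and proves \eqref{drop}.

We have $\B(x,\rho)\subset\B(x',3\rho/2)$ and $\B(x',3\rho)\subset\B(x,4\rho)$. Convexity therefore gives
$$m(x',\delta\rho)\ge m(x,\rho)-A\,\cN(x,\rho),\qquad A=\log_2\frac3{2\delta}.$$
Iterating, we reach a point $x_\infty\in C\cap B(x,\rho)$ with $\log|F(x_\infty)|\ge m(x,\rho)-2A\,\cN(x,\rho)$. Take $\vartheta=1/(1+2A)$.
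\end{proof}

For $A\in C_c(\R^d)$ define $A^\lambda$ by $\widehat{A^\lambda}(\xi)=\chi(\xi/\sqrt\lambda)\widehat A(\xi)$, where $\chi\in C_c^\infty(B(0,1))$ equals $1$ near $0$. Put
$$\Delta(\lambda)=\|A-A^\lambda\|_\infty+e^{-\sqrt\lambda}.$$
Then $\Delta(\lambda)\to0$ as $\lambda\to\infty$. It decays like a power of $\lambda$ if $A$ is H\"older, and faster than every power if $A$ is $C^\infty$.

\begin{lm}\label{local}
Let $A\in C_c(\R^d)$, $x_0\in C$ and $R>0$. Suppose that
\begin{equation}\label{sym}
\int A(x-y)\phi(|x-y|^2)\,d\mu(y)=0\quad\text{for all }x\in C\cap B(x_0,R),\ \phi\in C^\infty(\R).
\end{equation}
Let $Y$ be open and closed in $C$, and let $\nu$ be the image of $A(x_0-y)\,d\mu|_Y(y)$ under $y\mapsto|x_0-y|^2$. Then there is $c>0$ such that, for large $\lambda$,
$$\Big|\int\phi(\lambda t)\,d\nu(t)\Big|\lesssim\Delta(\lambda)^c$$
uniformly over all $\phi$ with $\|\phi\|_\infty\le1$ and spectrum in $\{1/2\le|\xi|\le2\}$.
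\end{lm}

\begin{proof}
Write $z=x_0-y$. For compact $V\subset C$ and $(u,t)\in\R^d\times\R$ put
$$\Phi_V(u,t)=\int_V A^\lambda(z+u/\lambda)\,\phi(\lambda|z|^2+2u\cdot z+t)\,d\mu(y).$$
These functions are uniformly bounded. The spectrum of $\Phi_V$ lies within $\lambda^{-1/2}$ of
$$\Sigma_V=\{(2\xi(x_0-y),\xi):y\in V,\ 1/2\le|\xi|\le2\}.$$
In particular $\Phi_C(\cdot,t)$ is entire and $|\Phi_C(u,t)|\lesssim e^{c_1|u|}$ for $u\in\mathbb C^d$.

If $x=x_0+u/\lambda$, then $\lambda|z|^2+2u\cdot z=\lambda|x-y|^2-|u|^2/\lambda$. So \eqref{sym} gives $|\Phi_C(u,t)|\le\Delta(\lambda)$ whenever $x\in C\cap B(x_0,R)$. By Lemma \ref{three},
\begin{equation}\label{small}
|\Phi_C(u,t)|\lesssim\Delta(\lambda)^\vartheta e^{4c_1|u|}\qquad\text{for }|u|\le\lambda\min(1,R),\ t\in\R.
\end{equation}

The sets $\Sigma_Y$ and $\Sigma_{C\setminus Y}$ are compact and disjoint. We separate them by the classical cut-offs of Ehrenpreis, cf.\ \cite[Section 1.4]{Ho}. Choose a Schwartz function $W$ on $\R^{d+1}$ whose Fourier transform is $1$ near the first set and $0$ near the second. For a small fixed $\eta>0$ let
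$$W_n(v)=W(v)\prod_{j=1}^{d+1}\Big(\frac{\sin(\eta v_j/n)}{\eta v_j/n}\Big)^n.$$
The product is the Fourier transform of a probability measure on $[-\eta,\eta]^{d+1}$. Hence $W_n*\Phi_C=\Phi_Y$ for all $n$, once $\lambda$ is large. Also $|W_n|\le|W|$, and $|W_n|\le e^{-n}|W|$ where $\max|v_j|\ge en/\eta$. Thus for $n\le\sqrt\lambda$, \eqref{small} gives
$$|\Phi_Y(0,0)|\lesssim\Delta(\lambda)^\vartheta e^{c_2n}+e^{-n}.$$
Take $n=\lfloor\vartheta(c_2+1)^{-1}\log(1/\Delta(\lambda))\rfloor$. It remains to note that $\Phi_Y(0,0)$ is within $\Delta(\lambda)$ of $\int\phi(\lambda t)\,d\nu(t)$.
\end{proof}

The third lemma is needed only for $s=1$. Simon and Solomyak \cite{SS} proved a related statement for radial projections in the plane. The way an interval is found below is in the spirit of \cite{S}.

\begin{lm}\label{one}
Let $C$ be totally disconnected and $s=1$. Let $Y\ne\emptyset$ be open and closed in $C$, and let $x_0\notin Y$. Then the image of $\mu|_Y$ under $y\mapsto|x_0-y|^2$ is not absolutely continuous.
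\end{lm}

\begin{proof}
For $\theta\ne0$ let
$$M(\theta)=\sup_J\frac{\mu\{p:\theta\cdot p\in J\}}{|J|}\in(0,\infty],$$
where $J$ runs over open intervals. This function is lower semicontinuous, and $M(O_w^{-1}\theta)\le M(\theta)$ because $s=1$. Hence $M$ is invariant under $G$.

Let $F\in C^1(\R^d)$, and let $f$ be the density of the absolutely continuous part of $F_*\mu$. We claim that for Lebesgue a.e.\ $t$,
\begin{equation}\label{fibre}
\sum_{y\in C,\ F(y)=t,\ \nabla F(y)\ne0}M(\nabla F(y))\le f(t).
\end{equation}
There are countably many open and closed sets $V\subset C$. So for a.e.\ $t$ each $F_*(\mu|_V)$ has a finite derivative $f_V(t)$ along intervals shrinking nicely to $t$. It suffices to show that $M(\theta)\le f_V(t)$ when $y\in V$, $F(y)=t$ and $\theta=\nabla F(y)\ne0$.

Let $\mu\{\theta\cdot p\in J\}>M'|J|$. This inequality persists when $\theta\cdot p$ is replaced by a function uniformly close to it on $C$. By \eqref{return} there are arbitrarily small $C_u\subset V$, at distance $\lesssim r_u$ from $y$, for which $r_u^{-1}(F(S_up)-F(S_u0))$ is such a function. The intervals $F(S_u0)+r_uJ$ show that $f_V(t)\ge M'$. This proves \eqref{fibre}.

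Now let $M(\theta)<\infty$, and apply \eqref{fibre} to $F(p)=\theta\cdot p$, for which $f\le M(\theta)$. Over a.e.\ $t\in\theta\cdot C$ there is then exactly one point $p(t)\in C$, and
\begin{equation}\label{graph}
\mu=p_*\big(M(\theta)\,dt|_{\theta\cdot C}\big).
\end{equation}
Moreover $(g\theta)\cdot C$ contains an interval for some $g\in G$. Indeed, let $t$ be a density point of $\theta\cdot C$, and cut $C$ into cylinders of size comparable to $\delta$. Since $M(\theta)<\infty$, boundedly many of them have projections meeting $[t-\delta,t+\delta]$. Rescaling and letting $\delta\to0$ along a subsequence, we cover $[-1,1]$ by finitely many sets similar to sets $(g\theta)\cdot C$. One of these has interior. In particular $d\ge2$.

Suppose that the lemma is false. By \eqref{fibre}, $M(x_0-y)<\infty$ for $\mu$-a.e.\ $y\in Y$. Put
$$E_y=\{y'\in Y:M(x_0-y')\le M(x_0-y)\}.$$
Let $Y_n$ be the set of $y$ lying in some $C_w\subset Y$, $|w|=n$, with $\mu(E_y\cap C_w)\ge\mu(C_w)/2$. Taking medians on each cylinder, we see that $\mu(Y_n)\ge\mu(Y)/2$ for large $n$. So some $y$ with $M(x_0-y)<\infty$ lies in infinitely many $Y_n$. The limits $\xi$ of $(y-y')/|y-y'|$, as $y'\to y$ in $E_y$, span $\R^d$. Otherwise rescaling would give arbitrarily thin slabs, and then a hyperplane, of measure at least $1/2$, contrary to Theorem \ref{mattila}.

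Choose $g\in G$ so that, with $\theta=g(x_0-y)$, the set $\theta\cdot C$ contains an open interval $J$. Let $0\le\phi\in C_c^\infty(J)$ and $y'\in E_y$. By \eqref{graph},
$$\int\phi\big((\theta+g(y-y'))\cdot p\big)\,d\mu(p)\le M(\theta)\int\phi=\int\phi(\theta\cdot p)\,d\mu(p).$$
Divide the difference by $|y-y'|$ and pass to the limit. We get $\int\phi'(t)\,(g\xi)\cdot p(t)\,dt\le0$, so $(g\xi)\cdot p(t)$ agrees a.e.\ on $J$ with a monotone function. This holds for a basis of vectors $\xi$. Thus $p$ agrees a.e.\ on $J$ with a function of bounded variation, and by \eqref{graph} some rectifiable curve has positive $\mu$-measure. This contradicts Theorem \ref{mattila}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{annulus}]
Suppose that all the integrals vanish. We may assume $\Omega(x_0-y_0)>0$. Let $A(z)=\Omega(z)\chi_0(|z|)$, where $\chi_0\in C_c^\infty(0,R)$ and $\chi_0(R/2)=1$. Then \eqref{sym} holds. Since $C$ is totally disconnected, $y_0$ has an open and closed neighbourhood $Y$ in $C$ on which $A(x_0-y)>0$. The measure $\nu$ of Lemma \ref{local} is then positive, and is comparable to the image of $\mu|_Y$. By that lemma and duality,
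\begin{equation}\label{LP}
|\widehat\nu(\pm\lambda)|\lesssim\Delta(\lambda)^c,\qquad\|\psi_\lambda*\nu\|_1\lesssim\|\psi\|_1\Delta(\lambda)^c
\end{equation}
for every Schwartz function $\psi$ with spectrum in $\{1/2\le|\xi|\le2\}$.

In case (a), $\nu$ has a $C^\infty$ density. This density vanishes to infinite order at the right endpoint $t_0$ of the support. But $t_0=|x_0-y_1|^2$ for some $y_1\in Y$, so $\nu([t_0-\delta,t_0])\gtrsim\delta^s$ for small $\delta$. This is a contradiction.

In case (b), the Littlewood--Paley series of $\nu$ converges in $L^1$, so $\nu$ is absolutely continuous. For $s=1$ this contradicts Lemma \ref{one}. For $s<1$ the support of $\nu$ has length zero.

In case (c), normalize $\nu$ to be a probability measure. Schwartz functions with compact spectrum not containing $0$ are dense among the $L^1$ functions of mean zero. So \eqref{LP} gives $\|H_\lambda*\nu\|_1\to0$ for the Haar function $H$. Let $\nu_n^h$ be the function equal to $\nu(J)/|J|$ on each interval $J$ of the grid $h+2^{-n}\Z$. Then
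$$\int_0^1\|\nu^h_{n+1}-\nu^h_n\|_1\,dh=\|H_{2^n}*\nu\|_1\to0.$$
Since $\nu_{n+1}^h\le2\nu_n^h$,
$$\int\nu^h_{n+1}\log\nu^h_{n+1}-\int\nu^h_n\log\nu^h_n=\int\nu^h_{n+1}\log\frac{\nu^h_{n+1}}{\nu^h_n}\le2\|\nu^h_{n+1}-\nu^h_n\|_1.$$
Hence the average over $h$ of $\int\nu_n^h\log\nu_n^h$ is at most $o(n)$. But $\nu_n^h$ is supported on a set of length $\lesssim2^{-n(1-s)}$. By Jensen's inequality $\int\nu_n^h\log\nu_n^h\ge(1-s)n\log2-O(1)$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
As in \cite{CU}, we let one non-zero integral recur at infinitely many scales. Take $x_0,y_0\in C$ with $\Omega(x_0-y_0)\ne0$. By \eqref{return} we may replace them by their images under some $S_u$, with $O_u$ close to $I$ and $C_u$ close to a point of $C\cap U$. So we may assume $B(x_0,3R)\subset U$.

By Proposition \ref{annulus} and continuity there are $\phi\in C_c^\infty(0,R)$, a cylinder $C_v\subset B(x_0,2R)$ and $\eta>0$ such that
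$$\Big|\int\frac{\Omega(g(x-y))}{|x-y|^s}\phi(|x-y|)\,d\mu(y)\Big|\ge\eta\qquad(x\in C_v,\ g\in G,\ \|g-I\|<\eta).$$
Put
$$I_\rho f(x)=\int k(x,y)\phi(|x-y|/\rho)f(y)\,d\mu(y)=\int_0^\infty\phi'(t)\,T_{\rho t}f(x)\,dt.$$
If $T_\varepsilon f(x)$ has a finite limit, then $I_\rho f(x)\to0$. On the other hand \eqref{scale} gives $|I_{r_u}1(x)|\ge\eta$ whenever $x\in C_{uv}$ and $\|O_u-I\|<\eta$.

By \eqref{return} there is $\ell$ such that every word $w$ has an extension of length $|w|+\ell$ which begins with such a word $uv$, with $|u|\ge|w|$. Mark one such extension of each $w$. If $I_\rho1(x)\to0$, then a code of $x$, read in blocks of length $\ell$, eventually avoids the marked extensions. For $s'<s$ close to $s$ we have
$$\Big(\sum_ir_i^{s'}\Big)^\ell-\min_ir_i^{\ell s'}<1.$$
Covering by cylinders, we see that these points form a set of dimension at most $s'$. Finally, $I_\rho f(x)=f(x)I_\rho1(x)+o(1)$ at the Lebesgue points of $f$, which gives the last assertion.
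\end{proof}

\section{Kernels of finite smoothness and spherical slices}\label{sec:set}

\begin{thm}\label{counter}
For every $s>1$ there are a strongly separated, rotation free self similar set $C$ of dimension $s$ in some $\R^d$, and a function $\Omega$ of class $C^{(s-1)/20}$ which does not vanish along $C$, such that
$$T_\varepsilon1(x)=0\qquad\text{for all }x\in C\text{ and all }\varepsilon>0.$$
\end{thm}

The proof occupies this section and the next. Put
$$\kappa=s-1,\quad m=\lceil\kappa\rceil,\quad\gamma=\min(1,\kappa)/3,\quad\tau=\min(1/100,\gamma/\kappa).$$
We choose, in this order, a small $\ep>0$, a large even integer $p$, and a large integer $N$. Set
$$r=N^{-1/s},\qquad D=Nr=r^{-\kappa}.$$
The letter $K$ denotes absolute constants, and error terms such as $O(r^j)$ have absolute constants. In exponents, $O(\ep)$ has a constant depending only on $s$. Constants in $\lesssim$ may depend on all fixed parameters, including $N$ and the vector $a$ below, but not on scales, words or points. Since $N$ is large, $K^n\le r^{-\ep n}$.

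In $\R^N$ let $e_i$ be the standard basis, $z(i)$ the coordinates of $z$, and $\|z\|$ the $\ell^1$ norm, in which errors are measured. Let $S_i(x)=e_i+rx$ and $p_w=S_w(0)$. Points of $C$ are written $x=\sum_{l\ge0}r^le_{x_l}$, and letters of words are also numbered from $0$. We give $\R^N$ the Euclidean structure
$$\langle z,z\rangle=q(z)=|z|^2+(a\cdot z)^2.$$
Here $a_1=1$ and $a_2=0$. The remaining $a_i$ are independent random variables with smooth densities compactly supported in $((i-1)/N,i/N)$. For each $a$, the set $C$ is strongly separated and rotation free in $(\R^N,q)$, and has dimension $s$.

Write $Z=C_1-C_2$ and $\hat z=z/z(1)$. By a \emph{kernel} we now mean a function which vanishes for $z(1)\le0$, and which for $z(1)>0$ is a continuous function of $\hat z$ supported in $\|\hat z-e_1+e_2\|\le1/2$. Its derivatives are taken with respect to $\hat z$. Let
$$Q(x,y)=q(x-e_2)-q(x-y)=2\langle x,y-e_2\rangle+q(e_2)-q(y).$$
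For $x,y\in C$, a kernel can be non-zero at $x-y$ only if $x\in C_{u1}$ and $y\in C_{u2}$ for some word $u$. By scaling, $T_\varepsilon1$ therefore vanishes on $C$ as soon as
\begin{equation}\label{goal}
Q(x,\cdot)_*\big(\Omega(x-\cdot)\,\mu|_{C_2}\big)=0\qquad\text{for all }x\in C_1.
\end{equation}
From now on words called $v$ begin with $1$, and words called $w$ begin with $2$.

Fix $t\in\R$ and $x$ in the convex hull of $C_1$. Call $w$ \emph{near} if $\dist(t,Q(x,C_w))\le r^{|w|}$, and \emph{central} if $t-Q(x,p_w)\in r^{|w|}[1/2,3/2]$. Prefixes of near words are near. The word $2$ is central when $|t-r|\le r/2$.

\begin{lm}\label{count}
Every $w$ has at most $KD$ near children $wi$. Every central $w$ has at least $D/K$ central children.
\end{lm}

\begin{proof}
Let $k=|w|$ and $z=x-p_w$, so that $\|z-e_1+e_2\|\le3r$ and $a\cdot z=1+O(r)$. We have
$$r^{-k}\big(Q(x,p_{wi})-Q(x,p_w)\big)=2z(i)+f(a_i),\qquad f(\xi)=2(a\cdot z)\xi-r^k(1+\xi^2).$$
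In particular
\begin{equation}\label{child}
Q(x,y)=Q(x,p_w)+2r^ka_i+O(r^{k+1})\qquad(y\in C_{wi},\ i\ge3),
\end{equation}
which gives the first claim. On $[3/N,1]$ the function $f$ has derivative between $1$ and $3$, and its range contains $[1/4,7/4]$. So if $w$ is central, at least $D/6-2$ letters $i\ge3$ satisfy
$$r^{-k}(t-Q(x,p_w))-f(a_i)\in r[3/4,5/4].$$
At most $24$ of them have $|z(i)|>r/8$, and the others give central children.
\end{proof}

For $|v|=|w|=n\ge2$, call $(v,w)$ \emph{admissible} if
$$w_l\notin\{1,2,v_l\}\ \text{ for }1\le l<n,\qquad w_1\ne i_*:=\lceil N/2\rceil.$$
Given $v$ and $y\in C_w$, write $y'=S_w^{-1}y$ and $\zeta=p_v-p_w$. Let $\cH_n$ consist of the following functions on $C_2$, where $\mathfrak m$ is any monomial of degree at most $6m$:
\begin{enumerate}
\item[(A)] $\mathfrak m(y')$ on one cylinder $C_w$ with $|w|=n$, and zero elsewhere;
\item[(B)] for a fixed $v$ of length $n$ and a fixed letter $i$, the function equal to $\mathfrak m(y',p_w,\zeta/|\zeta|)$ on each $C_w$ with $(v,w)$ admissible and $w_1=i$, and to zero elsewhere.
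\end{enumerate}
These functions are uniformly bounded and do not depend on $a$, and $\#\cH_n\lesssim N^n$.

The next lemma is a transversality estimate, cf.\ \cite{PS}. We obtain high moments by the classical device of superorthogonality, see \cite{P}.

\begin{lm}\label{reg}
For almost every $a$ the following holds. For $h\in\cH_n$ and $x\in C_1$, the measure $Q(x,\cdot)_*(h\mu)$ has a density $Rh(x,\cdot)$, and $Rh$ is $\gamma$-H\"older on $C_1\times\R$ with constant $\lesssim r^{-O(\ep)n}$. If $h$ is of type {\rm(A)}, then moreover:
\begin{enumerate}
\item[(i)] $|Rh|\lesssim r^{(\kappa-O(\ep))n}$;
\item[(ii)] on any subset of $C_1\times\R$ of diameter $\lesssim\delta$, where $\delta\le r^n$, the function $Rh$ differs from a polynomial of degree at most $m$ by $\lesssim\delta^{-O(\ep)}(r^n\delta)^{\kappa/2}$.
\end{enumerate}
\end{lm}

\begin{proof}
Let $\psi$ be a real Littlewood--Paley function with spectrum in $\{1/2\le|\xi|\le2\}$, and let $\lambda\ge1$ be dyadic. Let $X$ be the union of the segments joining points of $C_1$. Fix $x\in X$ and a function $|h|\le1$ not depending on $a$, and put
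$$F_w=\int_{C_w}\psi_\lambda(t-Q(x,y))h(y)\,d\mu(y).$$
With norms taken in both $a$ and $t$, we claim that
\begin{equation}\label{moment}
\|F_w\|_p\lesssim\lambda^{O(\ep)}(r^k/\lambda)^{\kappa/2},\qquad k=|w|.
\end{equation}
Let $l$ be the largest integer with $r^l\lambda\ge\lambda^\ep$. For $k\ge l$ the claim follows from the trivial bound $\|F_w\|_p^p\lesssim N^{-kp}\lambda^{p-1}$.

Let $k<l$, and expand $(\sum_{i\ge3}F_{wi})^p$. Consider a product $F_{wi_1}\cdots F_{wi_p}$ in which the letter $i=i_1$ occurs only once. Its integral in $t$ is a superposition, of total mass $\lesssim\lambda^{p-1}$, of the functions $e^{\sqrt{-1}\,\Phi(a)}$, where
$$\Phi(a)=\sum_{\nu=1}^p\xi_\nu\big(a\cdot(z-r^ku_\nu)\big)^2,\qquad z=x-p_w,\quad u_\nu\in C_{i_\nu},$$
with $\sum\xi_\nu=0$ and $\lambda/2\le|\xi_\nu|\le2\lambda$. The terms $(a\cdot z)^2$ cancel. We have $z(i)=O(r)$, $u_1(i)=1+O(r)$, and $u_\nu(i)=O(r)$ for $\nu>1$. Hence
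$$\partial_{a_i}\Phi=-2r^k\big(\xi_1+O(pr\lambda)\big),\qquad\partial_{a_i}^2\Phi=O(pr^k\lambda),$$
and higher derivatives vanish. Since $pr$ is small and $r^k\lambda\ge\lambda^\ep$, integration by parts in $a_i$ shows that the expectation is \emph{negligible}, that is, smaller than every power of $1/\lambda$.

The products in which no letter occurs exactly once sum to at most $K_p(\sum_iF_{wi}^2)^{p/2}$, with $K_p$ depending only on $p$. The restriction of $F_{wi}$ to the set where $wi$ is not near is negligible in $L^p$, by the decay of $\psi$. Lemma \ref{count} and H\"older's inequality therefore give, up to a negligible term and with a new $K_p$,
$$\|F_w\|_p^p\le K_pD^{p/2-1}\sum_{i=1}^N\|F_{wi}\|_p^p.$$
Here the children $w1$ and $w2$ have been added by the triangle inequality. Iterating down to level $l$,
$$\|F_w\|_p^p\lesssim(K_pD^{p/2-1}N)^{l-k}N^{-lp}\lambda^{p-1}\le K_p^l\,r^{(l+k)\kappa p/2}(r^l\lambda)^{p-1}.$$
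For large $N$ we have $K_p^l\le\lambda^\ep$, and \eqref{moment} follows.

By Bernstein's inequality, $\sup_t|F_w|^p\lesssim\lambda\int|F_w|^p\,dt$. In $x$, the function $F_w$ has Lipschitz constant $\lesssim\lambda^2N^{-k}$. The set $X$ has a $\lambda^{-s-2}$-net of $\lesssim\lambda^{(s+2)(2s+1)}$ points. Take $p\ep\ge(s+2)(2s+1)+2$, and apply Chebyshev's inequality and the Borel--Cantelli lemma. Almost surely,
\begin{equation}\label{sup}
\sup_{X\times\R}|F_w|\lesssim(\lambda r^{-n})^{O(\ep)}(r^k/\lambda)^{\kappa/2}
\end{equation}
for all $\lambda$ and $n$, and all products $h$ of a member of $\cH_n$ with a monomial in $y$ of degree at most $m+1$. Here $w$ is the defining word for type (A), and $w=2$ for type (B).

Since $Q$ is affine in $x$, a derivative in $x$ amounts to a derivative in $t$ and multiplication of $h$ by an affine function of $y$. So for $h\in\cH_n$ the derivatives of $F_w$ of order $j\le m+1$ obey \eqref{sup} with an extra factor $\lambda^j$.

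The lemma follows by summing over $\lambda$; the part of frequency at most $1$ has all derivatives $\lesssim N^{-k}$. The H\"older bound uses $\gamma<\min(1,\kappa/2)$. For (i), the frequencies below $r^{-n}$ together contribute $\lesssim N^{-n}r^{-n}=r^{\kappa n}$, and \eqref{sup} bounds the rest. For (ii), replace the pieces with $\lambda\le1/\delta$ by their Taylor polynomials of degree $m$, estimating the remainders along segments in $X\times\R$, and discard the other pieces.
\end{proof}

Fix such an $a$. We have $|Rh|\le\|h\|_\infty R1$ for linear combinations $h$ of indicators of cylinders, so $R$ extends to all continuous $h$. Thus $Rh(x,t)=\int h\,d\sigma_{x,t}$, where $\sigma_{x,t}$ is a positive measure on $\{y\in C_2:Q(x,y)=t\}$, and
\begin{equation}\label{mass}
\sigma_{x,t}(C_w)\lesssim r^{(\kappa-O(\ep))|w|}.
\end{equation}
For a kernel $\omega$ put
$$\cR\omega(x,t)=\int\omega(x-y)\,d\sigma_{x,t}(y).$$
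Our goal \eqref{goal} now reads $\cR\Omega=0$.

\begin{lm}\label{approx}
Let $\delta\le\rho\le r$, and let $\omega$ be a kernel whose derivatives of order $j$, $0\le j\le m+1$, are bounded by $\rho^{-j}$. On any subset of $C_1\times\R$ of diameter $\lesssim\delta$, the function $\cR\omega$ differs from a polynomial of degree at most $2m$ by $\lesssim\delta^{-O(\ep)}(\delta/\rho)^{\kappa/3}$.
\end{lm}

\begin{proof}
Choose $k$ with $r^{k+1}<\rho^{2/3}\delta^{1/3}\le r^k$, and a point $(\bar x,\bar t)$ of the set. By Lemma \ref{count}, only $\lesssim(KD)^k$ cylinders $C_w$ of length $k$ contribute. On each of them replace $\omega(x-y)$ by its Taylor polynomial of degree $m$ at $\bar x-p_w$. The total error is $\lesssim(r^k/\rho)^{m+1}$. These Taylor polynomials have bounded coefficients in the variables $r^{-k}(x-\bar x)$ and $y'$. Applying Lemma \ref{reg}(ii) to the monomials in $y'$ gives a further error
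$$\lesssim(KD)^k\delta^{-O(\ep)}(r^k\delta)^{\kappa/2}\le\delta^{-O(\ep)}(\delta/r^k)^{\kappa/2}.$$
Both errors are as claimed.
\end{proof}

\section{Successive corrections of kernels}\label{sec:ker}
A kernel sees only the direction of $x-y$. We first show that this direction usually determines many of the \emph{digits} $d_l=e_{x_l}-e_{y_l}$ of $z=x-y=\sum r^ld_l$. Note that if the digits of $z$ and $\tilde z$ first differ at place $j$, then
\begin{equation}\label{digit}
\tilde z-z=r^j(\tilde d_j-d_j+O(r)),\qquad\|\tilde d_j-d_j\|\in\{2,4\}.
\end{equation}

Let $n$ be large, $L=\lceil\tau n\rceil$ and $k=n+L$. Call $z\in Z$ \emph{shadowed} if there is $\tilde z\in Z$ with
$$\|\hat{\tilde z}-\hat z\|\le r^{k+L}\quad\text{and}\quad\tilde z(1)-z(1)\ge r^k.$$
If $z$ and $\tilde z$ are both unshadowed and $\|\hat{\tilde z}-\hat z\|\le r^{k+L}$, then $\|\tilde z-z\|\le5r^k$. By \eqref{digit} their first $k$ digits agree.

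\begin{lm}\label{shadow}
For all $x\in C_1$ and $t\in\R$,
$$\sigma_{x,t}\{y:x-y\text{ is shadowed}\}\lesssim r^{\kappa L/2-O(\ep)n}.$$
\end{lm}

\begin{proof}
Let $z=x-y$ be shadowed by $\tilde z=\tilde x-\tilde y$. Let $\Lambda$ be the ratio of the series for $\tilde z(1)$ and $z(1)$, both cut after $k+L$ terms. Then $\Lambda>1$ takes at most $9^{k+L}$ values, and $\tilde z=\Lambda z+O(r^{k+L})$. The digits first differ at some place $1\le j\le k$. Fix $\Lambda$ and $j$, and put $\beta=(\Lambda-1)r^{-j}$ and $c_l=\tilde d_{j+l}-d_{j+l}\in\Z^N$. Then
$$\sum_{l\ge0}r^lc_l=\beta z+O(r^L).$$
Taking norms gives $0.9\le\beta\le2.1$. For $l<L$ it follows that
$$c_l=\beta d_l+b_l+O(r),\qquad b_l=\sum_{i<l}r^{i-l}(\beta d_i-c_i).$$
By induction and rounding to the nearest integer vector, $c_l$ is determined by $d_0,\dots,d_l$, and $b_l$ by $d_0,\dots,d_{l-1}$. Also $\|b_l\|<9$.

For each $1\le l<L$ there are two cases.
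\begin{enumerate}
\item[(1)] $y_l\in\{x_l,x_{j+l}\}$ or $|b_l(y_l)|>1/2$. This leaves at most $20$ values for $y_l$, given $x$ and the earlier letters of $y$.
\item[(2)] Otherwise $c_l(y_l)<0$. Since
$$c_l=e_{\tilde x_{j+l}}-e_{\tilde y_{j+l}}-e_{x_{j+l}}+e_{y_{j+l}}$$
and $y_l\ne x_{j+l}$, this forces $\tilde y_{j+l}=y_l\ne y_{j+l}$. Hence $y_{j+l}=x_{j+l}$ or $c_l(y_{j+l})>0$. This leaves at most $5$ values for $y_{j+l}$, given $x$ and the earlier letters of $y$.
\end{enumerate}
Fix which case occurs for each $l$. Then at least $(L-1)/2$ distinct places before $k+L$ admit at most $20$ letters each. By Lemma \ref{count}, the set to be estimated is covered, up to a $\sigma_{x,t}$-null set, by $\lesssim K^{k+L}D^{k+L/2}$ cylinders of length $k+L$. This count includes the choices of $\Lambda$, of $j$ and of the cases. Now use \eqref{mass}.
\end{proof}

The next proposition solves $\cR\omega=F$ approximately. Supports will be measured by
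$$W(x,t)=|t-r|+K_0r\,(x(1)-1),$$
where $K_0$ is a large absolute constant. Note that $0\le x(1)-1\le2r$ on $C_1$.

\begin{pr}\label{correct}
Let $n$ be large, $L=\lceil\tau n\rceil$, $\eta'\le\eta$ and $\varrho\le r/4$. Let $F$ be a function on $C_1\times\R$ with $|F|\le\eta$ which vanishes where $W>\varrho$. Suppose that on each set $C_v\times[b-r^n,b+r^n]$, $|v|=n$, it is within $\eta'$ of a polynomial of degree at most $2m$. Then there is a smooth kernel $\omega$ such that:
\begin{enumerate}
\item[(i)] $|F-\cR\omega|\le\eta'+\eta r^{\kappa L/3}$;
\item[(ii)] the derivatives of $\omega$ of order $j$, $0\le j\le m+1$, are $\lesssim\eta\,r^{-O(\ep)n}r^{-j(n+2L)}$;
\item[(iii)] $\omega=0$ where $\hat z(i_*)<-r/2$;
\item[(iv)] $\cR\omega=0$ where $W>\varrho+Kr^n$.
\end{enumerate}
\end{pr}

\begin{proof}
\emph{Step 1: smoothing $F$.} Let $\mathcal P$ be the space of polynomials of degree at most $2m$ in $(u,\xi)\in\R^N\times\R$. It has finite dimension, so each of its elements agrees on $C\times[-1,1]$ with one whose coefficients are $\lesssim$ its supremum there. We choose the approximating polynomials in this way, after rescaling. We take the polynomial $0$ on the sets where $F$ vanishes identically.

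Let $0\le\varphi\in C_c^\infty(-1,1)$ have integer translates summing to $1$. For $b\in r^n\Z$, let $g_{v,b}$ be the polynomial attached to $(v,b)$ multiplied by $\varphi((t-b)/r^n)$. Then
\begin{equation}\label{glue}
\Big|F-\sum_bg_{v,b}\Big|\le\eta'\quad\text{on }C_v\times\R.
\end{equation}
We retain only the non-zero $g_{v,b}$. For them $W\le\varrho+Kr^n$ on $C_v\times[b-r^n,b+r^n]$, and so $|b-r|\le r/2$.

From now on $v$ and $w$ have length $k=n+L$, and $g_{v,b}$ refers to the prefix of $v$ of length $n$. Put $G_{v,b}(u,\xi)=g_{v,b}(S_vu,r^k\xi)$. For bounded $u$, its derivatives of order $j$ are $\lesssim\eta r^{jL}$.

\emph{Step 2: an operator on polynomials.} Let $\Pi_\zeta$ be the orthogonal projection onto $\zeta^\perp$ for the standard inner product. For $y\in C_w$ let
$$\ell_y(u)=2\langle p_w-e_2,u\rangle+2\langle\zeta,y'\rangle,\qquad\xi_{v,w}=r^{-k}Q(p_v,p_w).$$
For $x=S_vx'$ with $x'\in C$, the definition of $Q$ gives
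\begin{equation}\label{lin}
r^{-k}Q(x,y)=\xi_{v,w}+\ell_y(x')+O(r^k).
\end{equation}
Let $Y_v$ be the union of the $C_w$ with $(v,w)$ admissible. For $x\in C_v$ define $\A_{x,t}:\mathcal P\to\mathcal P$ by
$$\A_{x,t}P(u,\xi)=\int_{Y_v}P\big(\Pi_\zeta(u-y'),\,\xi-\ell_y(u)\big)\,d\sigma_{x,t}(y).$$
Its matrix entries are bounded, and are bounded linear combinations of functions $Rh$ with $h\in\cH_k$ of type (B). So they are $\gamma$-H\"older on $C_v\times\R$ with constant $\lesssim r^{-O(\ep)n}$. We claim that
\begin{equation}\label{inverse}
\|\A_{x,t}^{-1}\|\lesssim r^{-O(\ep)n}\qquad\text{if }|t-r|\le r/2.
\end{equation}

By Lemma \ref{count} there are $2m+1$ letters $i$ for each of which at least $(D/2K)^{k-2}$ central words $w$ have $w_1=i$ and $(v,w)$ admissible. So the average of $t'\mapsto\sigma_{x,t'}(Y_v\cap C_{2i})$ over $|t'-t|\le Kr^k$ is $\gtrsim r^{\ep k}$. By Lemma \ref{reg} this function oscillates there by $\lesssim r^{(\gamma-O(\ep))k}$. Hence
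\begin{equation}\label{lower}
\sigma_{x,t}(Y_v\cap C_{2i})\gtrsim r^{\ep k}.
\end{equation}

Order monomials by total degree, and then by degree in $\xi$. Then $\A_{x,t}$ is block triangular, with at most $(2m+1)^2$ diagonal blocks. Each block is the map
$$P\mapsto\int_{Y_v}P\circ\Pi_\zeta\,d\sigma_{x,t}$$
on the homogeneous polynomials in $u$ of some degree. View these as symmetric tensors. Then $P\mapsto P\circ\Pi_\zeta$ is an orthogonal projection, so the block has quadratic form $\int_{Y_v}|P\circ\Pi_\zeta|^2\,d\sigma_{x,t}$.

If $w_1=i$, then $\zeta(i)=-r+O(r^2)$, while $\zeta(i')=O(r^2)$ for the other $2m$ chosen letters $i'$. So hyperplanes $\zeta^\perp$ belonging to different chosen letters make angles $\gtrsim1$. A non-zero polynomial of degree at most $2m$ cannot vanish on $2m+1$ distinct hyperplanes. By compactness and \eqref{lower}, the quadratic form is $\gtrsim r^{\ep k}|P|^2$. This proves \eqref{inverse}.

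The operator $\A_{x,t}$ commutes with translations in $\xi$. So all these bounds also hold when polynomials are expanded about any point $(0,\xi)$.

\emph{Step 3: the kernel.} For admissible $(v,w)$ consider the set of $\hat z$ with $z\in C_v-C_w$ unshadowed. A non-zero digit determines both of its letters. By the remark preceding Lemma \ref{shadow}, this set therefore has distance at least $r^{k+L}$ from the corresponding set of any other pair, admissible or not. Choose smooth functions $0\le\chi_{v,w}\le1$ which equal $1$ on it, are supported within $r^{k+L}/3$ of it, and have derivatives of order $j$ of size $\lesssim r^{-j(k+L)}$. Their supports are disjoint.

Put $\A_{v,b}=\A_{\bar x,b}$ for a fixed $\bar x\in C_v$. Let $J_\xi$ denote the Taylor polynomial of degree $2m$ at $(0,\xi)$. Define
\begin{align*}
P_{v,w}(u)&=\sum_b\big(\A_{v,b}^{-1}J_{\xi_{v,w}}G_{v,b}\big)(u,\xi_{v,w}),\\
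\omega(z)&=\sum_{(v,w)\text{ admissible}}\chi_{v,w}(\hat z)\,P_{v,w}\big(r^{-k}\zeta(1)\Pi_\zeta\hat z\big).
\end{align*}
At most two $b$ contribute to $P_{v,w}$, so its coefficients are $\lesssim\eta r^{-O(\ep)n}$. Its argument is bounded on the support of $\chi_{v,w}$. This gives (ii). Property (iii) holds because $w_1\neq i_*$.

\emph{Step 4: proof of} (i). Fix $x=S_vx'\in C_v$ and $t=r^k\xi$. Let $y\in C_2$ with $Q(x,y)=t$ and $z=x-y$ unshadowed. If $y\notin Y_v$, then $\omega(z)=0$. If $y\in C_w\subset Y_v$, then
$$\omega(z)=P_{v,w}\Big(\frac{\zeta(1)}{z(1)}\,\Pi_\zeta(x'-y')\Big),\qquad\frac{\zeta(1)}{z(1)}=1+O(r^k).$$
By \eqref{lin}, $|\xi-\xi_{v,w}|\lesssim1$. So $J_{\xi_{v,w}}G_{v,b}-J_\xi G_{v,b}$, expanded about $(0,\xi)$, has coefficients $\lesssim\eta r^{(2m+1)L}$. Using \eqref{lin} again, $\omega(z)$ differs from
$$\sum_b\big(\A_{v,b}^{-1}J_\xi G_{v,b}\big)\big(\Pi_\zeta(x'-y'),\,\xi-\ell_y(x')\big)$$
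by $\lesssim\eta r^{-O(\ep)n}(r^{(2m+1)L}+r^k)$. For shadowed $z$ both quantities are $\lesssim\eta r^{-O(\ep)n}$, and Lemma \ref{shadow} applies.

The integral of the last display over $Y_v$ against $\sigma_{x,t}$ is
$$\sum_b\big(\A_{x,t}\A_{v,b}^{-1}J_\xi G_{v,b}\big)(x',\xi).$$
Only $b$ with $|b-t|\le r^n$ contribute, and for them $\|\A_{x,t}-\A_{v,b}\|\lesssim r^{(\gamma-O(\ep))n}$. Also $J_\xi G_{v,b}(x',\xi)=g_{v,b}(x,t)$, because $G_{v,b}$ is a polynomial of degree at most $2m$ in $u$. Altogether
$$\Big|\cR\omega-\sum_bg_{v,b}\Big|\lesssim\eta\,r^{-O(\ep)n}\big(r^{\kappa L/2}+r^{(2m+1)L}+r^k+r^{\gamma n}\big).$$
Recall that $\gamma\ge\kappa\tau$. So the left side is at most $\eta r^{\kappa L/3}$ if $\ep$ is small and $n$ is large. With \eqref{glue} this gives (i).

\emph{Step 5: proof of} (iv). Let $x\in C_1$, $y\in C_2$, $z=x-y$ and $\omega(z)\ne0$. We must show that $W(x,Q(x,y))\le\varrho+Kr^n$. There are an admissible pair with $P_{v,w}\ne0$, and points $\tilde x\in C_v$, $\tilde y\in C_w$, such that $\tilde z=\tilde x-\tilde y$ is unshadowed and $\|\hat{\tilde z}-\hat z\|\le r^{k+L}$. By Step 1 the required bound holds on $C_v\times C_w$. So we are done if the first $k$ digits of $z$ and $\tilde z$ agree.

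Otherwise they first differ at a place $1\le j<k$, and all earlier letters of the two pairs agree. The vector $\tilde z-z$ is a multiple of $z$ up to $O(r^{k+L})$. By \eqref{digit}, $\tilde d_j-d_j$ is thus a non-zero integer multiple of $e_1-e_2$. The multiple is positive, since $\tilde z$ is not shadowed by $z$. As $\tilde y_j\notin\{1,2,\tilde x_j\}$, we get $y_j=\tilde y_j$, $\tilde x_j=1$ and $x_j=2$. Therefore
$$\|x-\tilde x\|=O(r^j),\qquad\|y-\tilde y\|=O(r^{j+1}),\qquad\tilde x(1)-x(1)\ge r^j/2.$$
Since $\|y-e_2\|=O(r)$, it follows that $|Q(x,y)-Q(\tilde x,\tilde y)|=O(r^{j+1})$. For large $K_0$ we conclude that $W(x,Q(x,y))\le W(\tilde x,Q(\tilde x,\tilde y))$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{counter}]
Let $n_1$ be large, and put
$$L_j=\lceil\tau n_j\rceil,\qquad n_{j+1}=n_j+3L_j,\qquad\eta_j=r^{\kappa n_j/19}.$$
Thus $\eta_{j+1}=\eta_jr^{9\kappa L_j/57}$ and $L_{j+1}\le1.05\,L_j$.

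For $z=x-y\in Z$ we have $\hat z(i_*)=-r+O(r^2)$ if $y_1=i_*\ne x_1$, and $\hat z(i_*)\ge-O(r^2)$ otherwise. Fix a smooth kernel equal to $1$ on the first part of $Z$ and to $0$ on the second. Let $\Omega_0$ be a positive multiple of it, with factor at most $1$, such that $|\cR\Omega_0|\le\eta_1$. By \eqref{child}, $\cR\Omega_0$ vanishes where $W>Kr^2$.

We construct kernels $\omega_j$ such that $F_j=\cR(\Omega_0-\omega_1-\dots-\omega_{j-1})$ satisfies $|F_j|\le\eta_j$ and vanishes where
$$W>Kr^2+K\sum_{i<j}r^{n_i}.$$
The right side is always less than $r/4$. Suppose that $\omega_1,\dots,\omega_{j-1}$ have been obtained from Proposition \ref{correct}, with $n=n_i$ and $\eta=\eta_i$. By Lemma \ref{approx}, on sets of diameter $\lesssim r^{n_j}$ the function $F_j$ differs from a polynomial of degree at most $2m$ by
$$\lesssim r^{-O(\ep)n_j}\Big(r^{\kappa n_j/3}+\sum_{i<j}\eta_i\,r^{\kappa(n_j-n_i-2L_i)/3}\Big).$$
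The implied constant does not depend on $j$ or $n_1$. We have $n_j-n_i-2L_i\ge(n_j-n_i)/3$. So for $j\ge2$ the sum is at most
$$\eta_j\sum_{i<j}r^{(\kappa/9-\kappa/19)(n_j-n_i)}\lesssim\eta_j\,r^{10\kappa L_{j-1}/57}\le\eta_j\,r^{9.5\,\kappa L_j/57}.$$
Hence the approximation error is at most $\eta_{j+1}/2$, if $\ep$ is small and $n_1$ is large. Apply Proposition \ref{correct} to $F_j$ with $n=n_j$, $\eta=\eta_j$ and $\eta'=\eta_{j+1}/2$. It gives $\omega_j$ with
$$|F_{j+1}|\le\eta_{j+1}/2+\eta_jr^{\kappa L_j/3}\le\eta_{j+1},$$
and $F_{j+1}$ has the required support. This completes the induction.

By Proposition \ref{correct}(ii) and interpolation,
$$\|\omega_j\|_{C^{\kappa/20}}\lesssim r^{(\kappa/19-1.02\,\kappa/20-O(\ep))n_j},$$
which is summable. So $\Omega=\Omega_0-\sum_j\omega_j$ is a kernel of class $C^{\kappa/20}$ with $\cR\Omega=0$, and \eqref{goal} holds. By Proposition \ref{correct}(iii), $\Omega(x-y)=\Omega_0(x-y)>0$ when $x\in C_1$, $y\in C_2$ and $y_1=i_*\ne x_1$. Thus $\Omega$ does not vanish along $C$. It remains to identify $(\R^N,q)$ with the standard Euclidean space by a linear isometry.
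\end{proof}

\begin{thebibliography}{Hut}
\bibitem[BB]{BB} A. Brudnyi and Yu. Brudnyi, \emph{Remez type inequalities and Morrey--Campanato spaces on Ahlfors regular sets}, arXiv:math/0609623.
\bibitem[CM]{CM} V. Chousionis and P. Mattila, \emph{Singular integrals on self-similar sets and removability for Lipschitz harmonic functions in Heisenberg groups}, arXiv:1012.2281.
\bibitem[CU]{CU} V. Chousionis and M. Urba\'nski, \emph{Homogeneous kernels and self similar sets}, arXiv:1309.6242.
\bibitem[Ho]{Ho} L. H\"ormander, \emph{The Analysis of Linear Partial Differential Operators I}, 2nd ed., Springer, 1990.
\bibitem[H1]{H1} P. Huovinen, \emph{Singular integrals and rectifiability of measures in the plane}, Ann. Acad. Sci. Fenn. Math. Diss. 109 (1997).
\bibitem[H2]{H2} P. Huovinen, \emph{A nicely behaved singular integral on a purely unrectifiable set}, Proc. Amer. Math. Soc. 129 (2001), 3345--3351.
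\bibitem[Hut]{Hut} J. Hutchinson, \emph{Fractals and self-similarity}, Indiana Univ. Math. J. 30 (1981), 713--747.
\bibitem[JM]{JM} B. Jaye and T. Merch\'an, \emph{Small local action of singular integrals on spaces of non-homogeneous type}, arXiv:1810.13272.
\bibitem[L]{L} A. Logunov, \emph{Nodal sets of Laplace eigenfunctions: polynomial upper estimates of the Hausdorff measure}, Ann. of Math. 187 (2018), 221--239.
\bibitem[LM]{LM} A. Logunov and E. Malinnikova, \emph{Quantitative propagation of smallness for solutions of elliptic equations}, arXiv:1711.10076.
\bibitem[M]{M} P. Mattila, \emph{On the structure of self-similar fractals}, Ann. Acad. Sci. Fenn. Ser. A I Math. 7 (1982), 189--195.
\bibitem[MP]{MP} P. Mattila and D. Preiss, \emph{Rectifiable measures in $\R^n$ and existence of principal values for singular integrals}, J. London Math. Soc. 52 (1995), 482--496.
\bibitem[PS]{PS} Y. Peres and W. Schlag, \emph{Smoothness of projections, Bernoulli convolutions, and the dimension of exceptions}, Duke Math. J. 102 (2000), 193--251.
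\bibitem[P]{P} L. B. Pierce, \emph{On superorthogonality}, J. Geom. Anal. 31 (2021), 7096--7183.
\bibitem[RT]{RT} A. Ruiz de Villa and X. Tolsa, \emph{Non existence of principal values of signed Riesz transforms of non integer dimension}, arXiv:0812.2421.
\bibitem[S]{S} A. Schief, \emph{Separation properties for self-similar sets}, Proc. Amer. Math. Soc. 122 (1994), 111--115.
\bibitem[SS]{SS} K. Simon and B. Solomyak, \emph{Visibility for self-similar sets of dimension one in the plane}, Real Anal. Exchange 32 (2006/07), 67--78.
\bibitem[Siu]{Siu} Y.-T. Siu, \emph{Analyticity of sets associated to Lelong numbers and the extension of closed positive currents}, Invent. Math. 27 (1974), 53--156.
\bibitem[T]{T} X. Tolsa, \emph{Principal values for Riesz transforms and rectifiability}, J. Funct. Anal. 254 (2008), 1811--1863.
\bibitem[V]{V} M. Villa, \emph{$\Omega$-symmetric measures and related singular integrals}, arXiv:1906.10866.
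\end{thebibliography}
\end{document}
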